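# Tight bounds for patrolling circles and intervals with distinct speeds

Claude

*Autonomous unpublished manuscript*

## Abstract

Agents with maximum speeds $v_1,\dots,v_k$ must visit every point of a fence in every unit of time. Kawamura and Soejima beat the standard simple strategies by a factor $21/20$ on a one-way circle and $4/3$ on an interval. We show that the best possible factor on the circle is $\Theta(\log k)$, improving the $\Omega(\log k/\log\log k)$ bound of Haeupler, Kuhn, Martinsson, Petrova and Pfister. We also show that any $k$ agents can patrol a one-way circle of length
$$(1-o(1))\,\frac{v_1+\dots+v_k}{\ln\log^*k},$$
and that this is best possible, including the leading constant. For the interval, we determine the exact factor for every bound on the ratio of the speeds.

## 1. Introduction

A *team* $V$ is a finite set of agents with maximum speeds $v_1\ge\dots\ge v_k>0$. Its *weight* is $w(V)=\sum_i v_i$. The team *patrols* a fence if it has a schedule that visits every point in every time interval of length 1. On a circle, agents move only clockwise, but they may slow down or stop. On an interval, they may move in both directions.

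Let $L_\circ(V)$ and $L_I(V)$ be the suprema of the lengths of circles and intervals that $V$ patrols. Both are at most $w(V)$. Czyzowicz, Gąsieniec, Kosowski and Kranakis [1] introduced these problems together with two simple strategies. The *runners strategy* patrols a circle of length $\max_j jv_j$. The *partition strategy* patrols an interval of length $w(V)/2$. Define
$$
r(k)=\sup_{|V|\le k}\frac{L_\circ(V)}{\max_j jv_j},\qquad
e(k)=\inf_{|V|\le k}\frac{L_\circ(V)}{w(V)},\qquad
c(s)=\sup_{v_{\max}/v_{\min}\le s}\frac{L_I(V)}{w(V)/2}.
$$

### Previous results

Dumitrescu, Ghosh and Tóth [2] showed that the runners strategy is not optimal. Kawamura and Kobayashi [4] did the same for the partition strategy. Kawamura and Soejima [5] obtained the factor $21/20$ for the circle and factors approaching $4/3$ for the interval. To my knowledge, the best bounds to date are those of Haeupler, Kuhn, Martinsson, Petrova and Pfister [3].

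- **Circle.** For large $k$, they proved $e(k)\ge 1/(33\ln\log_2k)$, and hence $r(k)=\Omega(\log k/\log\log k)$. This leaves undetermined both the order of $r(k)$ and whether $e(k)$ tends to zero.
- **Interval.** They proved [3, Theorem 2.1]
$$L_I(V)\le\sum_i\frac{v_i}{1+v_i/v_{\max}}.\tag{1}$$
They also showed that the best factor is $2-\Theta(1/\sqrt k)$ for $k$ agents, and that $c(s)=2-\Theta(1/s)$.

### New results

Let $\log^*k$ be the number of times $\log_2$ must be applied to $k$ to reach a value at most 1.

**Theorem 1.** $(2^{-16}-o(1))\ln k\le r(k)\le 1+\ln k$. In particular, $r(k)=\Theta(\log k)$.

**Theorem 2.** $\displaystyle e(k)=\frac{1+o(1)}{\ln\log^*k}$.

**Theorem 3.** For every real $s\ge1$, $\displaystyle c(s)=\frac{2s}{s+1}$.

Both inequalities in Theorem 2 are new. In Theorems 1 and 3, the lower bounds are new. The constant $2^{-16}$ has not been optimized.

Grouping agents by speed, and repairing a random schedule with reserve agents, are ideas used for the circle in [3]. The main new ingredient in our circle constructions is a recursion. The fastest agents make the remaining work sparse in time, and the slowest make it sparse in space. The middle agents then do that work by simulating a schedule for a much shorter circle. The upper bound in Theorem 2 comes from a martingale potential argument. Theorem 3 refines the idea from [3] of letting a fast agent cover the gaps left by slow agents as they turn.

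## 2. Conventions

A trajectory on a circle is a nondecreasing $v$-Lipschitz function $\mathbb R\to\mathbb R$, read modulo the circumference. We use closed time intervals; half-open ones give the same suprema.

For $t\in\mathbb Z$, *round $t$* is the time interval $[t,t+1]$. For a positive integer $\tau$, a *$\tau$-window* is an interval $[i\tau,(i+1)\tau]$ with $i\in\mathbb Z$. A team *sweeps* a circle if it can visit every point in every round. A *class* consists of all agents of one speed. We use the following facts.

- Lengths and speeds may be scaled together. So may lengths and times.
- A team that patrols a circle sweeps it and every shorter circle.
- A team that sweeps length $L$ patrols length $L/2$, since every time interval of length 2 contains a round.
- A class of weight at least $L$ sweeps length $L$, by running equally spaced.

Cut the circle $\mathbb R/\mathbb Z$ of length 1 into $N$ half-open *cells* of length $\ell=1/N$. A *demand* is a set of pairs (cell, round). A schedule *serves* the demand if, for each such pair, every point of the cell is visited in that round.

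Powers of 2 and 4 may have negative exponents when they denote speeds.

## 3. Serving a sparse demand

**Lemma 4.** Let $2\le K\le N$ and $v_-\le v_+\le\ell=1/N$ all be powers of 2. Let $A$ be a team that sweeps a circle of length $\ell$, and whose speeds are powers of 2 in $[v_-,v_+]$. Suppose a demand satisfies:

- **(T)** In every $(2K\ell/v_+)$-window, each cell is demanded in at most a fraction $1/(2K)$ of the rounds.
- **(S)** In every $(2/v_-)$-window, at most $N/K$ different cells are demanded.

Then $16N/K$ copies of $A$ can serve the demand.

*Proof.* Give each cell $C$ a clock $\theta_C$ with $\theta_C(0)=0$. It runs at rate 1 during the rounds in which $C$ is demanded, and is stopped otherwise. For each trajectory $a$ in the sweeping schedule of $A$, put a *ghost* in $C$ at offset $a(\theta_C(t))\bmod\ell$ from the start of the cell.

During a demanded round the clock runs through a whole round, so the ghosts visit all of $C$. It therefore suffices to fix one trajectory $a$, with speed bound $v$, and to follow all its ghosts during their demanded rounds using $16N/K$ real agents of speed $v$.

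Call the $(2/v_-)$-windows *epochs* and the $(2K\ell/v)$-windows *slots*. Each epoch is a union of slots, and each slot is a union of the windows in (T). So during a slot, each clock advances by at most $\ell/v$.

Fix a cell and a slot. After subtracting a multiple of $\ell$, the function $y(t)=a(\theta_C(t))$ stays in $[0,2\ell)$ throughout the slot. The two paths
$$\min(y,\ell)\qquad\text{and}\qquad\max(y-\ell,0)$$
are nondecreasing and $v$-Lipschitz, with values in $[0,\ell]$. At every moment, one of them is the ghost's offset. Call them the first and second *piece* of this cell and slot.

For each epoch choose exactly $2N/K$ cells as *stations*, including every $K$-th cell and all cells demanded in the epoch. This is possible by (S).

Form eight crews of $2N/K$ agents, one for each choice of epoch parity, slot parity and piece. A crew works in the slots of its parity that lie in epochs of its parity. In such a slot it has one agent in each station, following the chosen piece.

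Two consecutive working slots of one epoch are separated by a free slot. In that slot, each agent advances to the starting point of the required piece in the next station clockwise. The distance is between $0$ and $(K+1)\ell$, and the agent can travel $2K\ell$. Two consecutive working epochs are separated by a free epoch, in which every agent can reach any point of the circle.

Thus the schedule is feasible, and it uses $8\cdot 2N/K$ agents. ∎

## 4. Constant efficiency and the proof of Theorem 1

**Lemma 5.** Let $q_1<\dots<q_n$ be positive integers that are all primes or all powers of 2. Let $I_1,\dots,I_n$ be arcs of $\mathbb R/\mathbb Z$ with total length $\mu>0$. Then the set of $y\in\mathbb R/\mathbb Z$ such that $q_jy\notin I_j$ for all $j$ has measure at most $3/\mu$.

*Proof.* Take $y$ uniformly at random, and let $X_j$ be the indicator of $q_jy\in I_j$. Let $i<j$. Conditional on $q_jy$, the point $q_iy$ is uniform on $q_j/\gcd(q_i,q_j)$ equally spaced points. It therefore lies in $I_i$ with conditional probability at most $|I_i|+\gcd(q_i,q_j)/q_j$. Hence
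$$\operatorname{Cov}(X_i,X_j)\le |I_j|\gcd(q_i,q_j)/q_j.$$
In both cases $\sum_{i<j}\gcd(q_i,q_j)\le q_j$ for each $j$. So $\sum_jX_j$ has mean $\mu$ and variance at most $3\mu$. Apply Chebyshev's inequality. ∎

**Trains.** Consider a class of $n$ agents with speed $v$ and weight $w=nv<1$. To *run it in $p$ trains* means to use the trajectories
$$i/p+jv+vt\qquad(0\le i<p,\quad 0\le j<\lfloor n/p\rfloor).$$
Suppose $pv\le w/4$. In round $t$ these agents visit every $x'$ with $p(x'-vt)\in[0,w-pv]\pmod 1$.

Call a position and time $(x,\sigma)$ *deep* for the class if
$$p(x-v\sigma)\in[w/4,3w/4]\pmod1.$$
If $(x,\sigma)$ is deep, then the class visits $x'$ in round $t$ whenever
$$p\bigl(|x'-x|+v|t-\sigma|+v\bigr)\le w/4.\tag{2}$$

From now on, let $\Lambda=2^{13}$.

**Proposition 6.** Let $h\ge0$ be an integer. Suppose the speeds of a team lie in a set of $2^h$ consecutive powers of 4, and are at most $4^{-h(h+5)}$. If the team has weight at least $\Lambda$, then it sweeps the circle of length 1.

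*Proof.* We use induction on $h$. If some class has weight at least 1, we are done. This covers $h=0$. Otherwise put
$$m=2^h,\qquad K=128,\qquad N=4^{2h+4}=256m^4,\qquad \ell=1/N.$$
Since $h\ge 1$, all speeds are at most $\ell$.

List the classes by decreasing speed. Each has weight less than 1, so the list can be cut into four consecutive groups, each of weight at least $\Lambda/4-1=2047$. Call the first group *fast* and the last *slow*. One of the other two lies within $m/2$ consecutive powers of 4. Call it the *middle* group, and let $v_-$ and $v_+$ be its smallest and largest speeds.

We run the fast and slow groups in trains. We demand a cell in a round if these two groups do not visit all of it in that round.

**The fast group ensures (T).** A fast class has speed $v=4^dv_+$ for some $1\le d\le m$. Put $g_d=\min(2^d,m)$. Discard the class if its weight $w$ is less than $12/g_d$. Otherwise run it in $p=N/g_d$ trains. The discarded weight is at most
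$$12\sum_{d=1}^m(2^{-d}+1/m)\le24.$$

Fix a cell $C$ and a point $x\in C$. Suppose $(x,\sigma)$ is deep for a retained class, with $\sigma\in[t,t+1]$. For every $x'\in C$, the left side of (2) is at most $3p\ell=3/g_d\le w/4$. So $C$ is not demanded in round $t$.

Parametrize an $(\ell/v_+)$-window by $\sigma=\sigma_0+y\ell/v_+$, with $0\le y<1$. Then $(x,\sigma)$ is deep exactly when $q_dy$ lies in a certain arc of length $w/2$, where
$$q_d=pv\ell/v_+=4^d/g_d.$$
The $q_d$ are distinct positive integers and are powers of 2. The arcs have total length $\mu\ge(2047-24)/2>6K$. By Lemma 5, $C$ is demanded in at most a fraction $1/(2K)$ of the rounds of this window. This implies (T).

**The slow group ensures (S).** A slow class has speed $v=4^{-d}v_-$ for some $1\le d\le m$. Let $p_d$ be the $d$-th prime; we use the standard bound $p_d\le2d^2$. Discard the class if its weight $w$ is less than $8p_d(\ell+4^{-d})$. Otherwise run it in $p_d$ trains. The discarded weight is at most
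$$16m^3\ell+16\sum_{d\ge1}d^24^{-d}\le\frac1{16}+\frac{320}{27}<24.$$

Fix a $(2/v_-)$-window, starting at time $t_0$. Suppose $(x,t_0)$ is deep for a retained class. For every $x'$ in the cell of $x$ and every round $t$ of the window, the left side of (2) is at most
$$p_d(\ell+2\cdot4^{-d}+\ell)\le w/4.$$
So that cell is never demanded in the window.

Apply Lemma 5 with the primes $p_d$, again with $\mu>6K$. The points $x$ for which $(x,t_0)$ is deep for no retained class have measure at most $1/(2K)$. Every cell demanded in the window consists of such points, which gives (S).

**The middle group serves the demand.** Divide each middle class equally among $16N/K=N/8$ teams, discarding remainders. We obtain identical copies of a team $A$. The distinct speeds sum to at most $4\ell/3$, so
$$w(A)\ge 8\ell\cdot2047-4\ell/3\ge\Lambda\ell.$$
Multiply the speeds of $A$ by $N$. They then lie within $2^{h-1}$ consecutive powers of 4, and they are at most
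$$4^{2h+4-h(h+5)}=4^{-(h-1)(h+4)}.$$
By induction, $A$ sweeps a circle of length $\ell$. By Lemma 4, the middle group serves the demand. ∎

**Proof of Theorem 1.** If $R=\max_jjv_j$, then $v_j\le R/j$. Hence $L_\circ(V)\le w(V)\le R(1+\ln k)$.

For the lower bound take $v_j=1/j$, so that $R=1$. Put
$$h=\lceil\log_2(2+\log_4k)\rceil,\qquad k_0=4^{h(h+5)},\qquad L=\frac1{4\Lambda}\sum_{j=k_0}^k\frac1j.$$
Since $\ln k_0=O((\log\log k)^2)$, we have $L=(2^{-15}-o(1))\ln k$. In particular, $L\ge1$ for large $k$.

Keep the agents with $j\ge k_0$, divide their speeds by $L$, and round down to powers of 4. The resulting team satisfies the hypotheses of Proposition 6. So the original team sweeps length $L$ and patrols length $L/2$. ∎

## 5. Theorem 2: a schedule for every team

Define $J_0=1$ and $J_1=2^{10}$. For $r\ge1$, let
$$h_r=\tfrac12\sqrt{J_r},\qquad J_{r+1}=2^{h_r}.$$
The numbers $h_r=16,\,128,\,2^{63},\dots$ are integers, and
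$$J_r\ge2J_{r-1},\qquad h_r(h_r+5)\le J_r/2\qquad(r\ge1).\tag{3}$$
Let $B$ be the least index with $J_B>k$. Then $B\to\infty$ as $k\to\infty$. Also $B=O(\log^*k)$, because $J_{r+2}\ge2^{J_r}$ for $r\ge2$. Put
$$q=\lceil\sqrt{\ln B}\,\rceil,\qquad W=\frac{\ln B}{q}+800\Lambda.$$

**Proposition 7.** For large $k$, every team of at most $k$ agents with weight $W$ can visit every point of the circle of length 1 in every time interval of length $q+2$.

By scaling, this gives the lower bound in Theorem 2:
$$1/e(k)\le(q+2)W=\ln B+O(\sqrt{\ln B})\le(1+o(1))\ln\log^*k.$$

*Proof.* We may assume that all speeds are less than 1. Discard the agents with speed less than $1/k$, losing weight at most 1.

An agent has *level* $j\ge1$ if its speed is in $[4^{-j},4^{-j+1})$. Its *rounded speed* is then $4^{-j}$. *Band $r$* consists of the levels $J_r\le j<J_{r+1}$. Only bands $0,\dots,B-1$ contain agents.

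If a level has rounded weight at least 1, it sweeps the circle. If a band $r\ge1$ has rounded weight at least $\Lambda$, it sweeps the circle by Proposition 6 with $h=h_r$. So assume that neither happens. Band 0 has fewer than $\Lambda$ levels, so every band now has rounded weight less than $\Lambda$.

Let $i$ be the largest integer such that the bands $r>i$ have total rounded weight at least $192\Lambda$. These bands form the *reserve*. Band $i$ is not used. The agents in bands $r<i$ are the *runners*.

The bands $r\ge i$ have true weight less than $4\cdot194\Lambda$. So the runners have weight at least $(\ln B)/q+1$, and consequently $i\ge(\ln B)/(4\Lambda q)$. Put $N=4^{J_i}$ and $\ell=1/N$. Since $J_i\ge2^i$, we have $N\ge4B$ for large $k$. Let $K$ be the power of 2 with $B\le K<2B$.

**The runners.** Level $j$ has fewer than $4^j$ agents, so there are fewer than $N$ runners. Round their true speeds down to multiples of $\ell$. Their weight remains at least $(\ln B)/q$. Start them at independent, uniformly random cell endpoints, and let them move constantly at these speeds.

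Demand $(C,t)$ if no runner traverses all of $C$ during $[t-q,t]$. A runner of speed $u$ does so with probability $\min(1,qu)$. Hence $(C,t)$ is demanded with probability at most $\exp(-q\sum u)\le1/B$.

The demand has period $N$ in time. Fix starting points for which at most $N^2/B$ pairs are demanded per period. If the reserve serves this demand, then every point is visited in every interval $[t-q,t+1]$ with $t\in\mathbb Z$, which proves the proposition.

**Splitting the demand.** For each cell, divide its demanded rounds modulo $N$ into as few *packets* of size at most $N/(2K)$ as possible. Each cell has at most $2K$ packets. The total number of packets is at most
$$N+\frac{2K}{N}\cdot\frac{N^2}{B}\le5N.$$
List the packets cell by cell, and deal them cyclically into $5K$ *piles*. Each pile receives at most $N/K$ packets, all from different cells. Viewed as a periodic demand, each pile therefore satisfies (S) for any $v_-$, and satisfies (T) for $v_+=\ell^2$.

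**The reserve.** We use rounded speeds. Let band $r>i$ have rounded weight $w_r$, and put $y_r=\lfloor Kw_r/(32\Lambda)\rfloor$. If $y_r\ge1$, divide each of its levels equally among $16Ny_r/K$ teams, discarding remainders. These teams are identical, and each has weight at least
$$2\Lambda\ell-\sum_{j\ge J_r}4^{-j}\ge\Lambda\ell.$$
By (3), their speeds are at most $\ell^2$. After multiplication by $N$, the speeds are at most
$$4^{J_i-J_r}\le4^{-J_r/2}\le4^{-h_r(h_r+5)}.$$
By Proposition 6, each team sweeps a circle of length $\ell$. By Lemma 4, band $r$ can serve any $y_r$ piles. Finally,
$$\sum_{r>i}y_r\ge\frac{192\Lambda K}{32\Lambda}-B\ge5K,$$
so the reserve serves all the piles. ∎

## 6. Theorem 2: the matching upper bound

We work on the circle of length 1 and build a team from *blocks*. Each block has small weight, spread over a very large number of speeds. We show that a block can lower a certain potential by little more than its weight.

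Fix $0<\varepsilon\le1$ and an integer $P\ge2$. Put
$$\delta=1/P,\qquad\gamma=(1+4/\varepsilon^2)\delta,\qquad\varphi(u)=\ln(u+\gamma).$$
For a positive multiple $T$ of $P$, put
$$M=T^{12},\qquad T_j=TM^j\quad(0\le j\le M),\qquad T^+=T_M.$$
The block $\mathcal B(T)$ has classes $j=1,\dots,M$. Class $j$ consists of $\delta T_j/M$ agents of speed $1/T_j$. The block has weight $\delta$ and at most $T^+-T$ agents.

Let $H$ be a positive multiple of $T^+$. Choose $(x,t)$ uniformly from $\Omega=(\mathbb R/\mathbb Z)\times\{0,\dots,H-1\}$. For $\tau\mid H$, let $\mathcal F_\tau$ be the $\sigma$-algebra generated by $x$ and $\lfloor t/\tau\rfloor$. Conditioning on $\mathcal F_\tau$ averages over the rounds of a $\tau$-window at a fixed position. For $U\subseteq\Omega$, define
$$\Phi(U,\tau)=\mathbb E\,\varphi\bigl(\mathbb E[1_U\mid\mathcal F_\tau]\bigr).$$

**Lemma 8.** Consider any schedule for a team $A$ of at most $T$ agents together with $\mathcal B(T)$. Let $U$ be the set of $(x,t)$ such that $A$ does not visit $x$ in round $t$. Define $U^+$ in the same way for $A\cup\mathcal B(T)$. Then
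$$\Phi(U^+,T^+)\ge\Phi(U,T)-\delta(1+\varepsilon+4\delta).$$

*Proof.*

**Step 1: rounding to cells.** Use $N=T^4$ cells. Let $Z$ be the union of the sets $C\times\{t\}$ contained in $U$. In each round, $A$ visits a union of at most $T$ arcs, so at most $2T$ cells are partly visited. Thus $\Pr(U\setminus Z)\le2T/N\le2\delta^3$.

Put $u_j=\mathbb E[1_Z\mid\mathcal F_{T_j}]$ for $0\le j\le M$. Since $\varphi$ is $P$-Lipschitz on $[0,1]$,
$$\mathbb E\varphi(u_0)\ge\Phi(U,T)-2\delta^2.\tag{4}$$
The function $u_j$ is constant on each product of a cell and a $T_j$-window. The $\sigma$-algebras are nested, so the differences $u_{j-1}-u_j$ are orthogonal and $\sum_j\mathbb E(u_{j-1}-u_j)^2\le1$. By Cauchy–Schwarz,
$$\sum_{j=1}^M\mathbb E|u_{j-1}-u_j|\le\sqrt M.\tag{5}$$

**Step 2: bounding the loss.** Let $f_j(x,t)$ count the trajectories $a$ of class $j$ with $x\in(a(t),a(t+1)]$ modulo 1. Outside a null set, this is the number of agents of class $j$ that visit $x$ in round $t$.

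In a $T_j$-window, such an agent moves clockwise by at most one lap. It is therefore counted at most once at each $x$, and
$$\mathbb E[f_j\mid\mathcal F_{T_j}]\le\delta/M.\tag{6}$$
Let $\kappa=\mathbb E[1_Z\sum_jf_j\mid\mathcal F_{T^+}]$. Then $0\le\kappa\le\delta$, and $\mathbb E[1_{U^+}\mid\mathcal F_{T^+}]\ge u_M-\kappa$ almost everywhere. Put
$$g=\frac1{u_M+\gamma-\delta}\le\frac{\varepsilon^2}{4\delta}\le P.$$
On $[u_M-\kappa,u_M]$, the derivative of $\varphi$ is at most $g$. Since $g$ is $\mathcal F_{T^+}$-measurable,
$$\Phi(U^+,T^+)\ge\mathbb E\varphi(u_M)-\sum_{j=1}^M\mathbb E[1_Zf_jg].\tag{7}$$
We split the $j$-th term according to the event
$$E_j=\{u_jg>1+\varepsilon\}\in\mathcal F_{T_j}.$$

**Step 3: the loss on $E_j$.** Put $G=\mathbb E\varphi(u_M)-\mathbb E\varphi(u_0)$ and $Y_j=(u_j+\gamma)/(u_M+\gamma)$. Then $\mathbb EY_j=1$. On $E_j$ we have $Y_j>1+\varepsilon$, because $\gamma\ge(1+\varepsilon)\delta$. Jensen's inequality gives $\mathbb E\varphi(u_j)\ge\mathbb E\varphi(u_0)$, so
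$$G\ge\mathbb E[-\ln Y_j]=\mathbb E[Y_j-1-\ln Y_j]\ge\frac{\varepsilon^2}4\Pr(E_j).$$
Here we used $y-1-\ln y\ge0$ for $y>0$, and $y-1-\ln y\ge\varepsilon^2/4$ for $y\ge1+\varepsilon$. Together with (6), this yields
$$\sum_j\mathbb E[1_{E_j}1_Zf_jg]\le\sum_j\frac{\varepsilon^2}{4\delta}\cdot\frac\delta M\Pr(E_j)\le G.\tag{8}$$

**Step 4: the loss outside $E_j$.** Put $\psi_j=1_{E_j^c}\,g$. Then $\psi_j\le P$ and $u_j\psi_j\le1+\varepsilon$. Also, $\psi_j$ is constant on each product of a cell and a $T_j$-window. One trajectory $a$ of class $j$ contributes
$$\frac1H\sum_{t=0}^{H-1}\int_{a(t)}^{a(t+1)}1_Z(x,t)\,\psi_j(x,t)\,dx\tag{9}$$
to $\mathbb E[1_Zf_j\psi_j]$.

Each $T_j$-window consists of $M$ windows of length $T_{j-1}$. The agent enters a new cell in at most $N$ of these. All such windows together contribute at most $PN/(MT_j)$ to (9).

In any other $T_{j-1}$-window $Q$, the agent stays in one cell $C$. The sum of the integrals over the rounds of $Q$ is then at most
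$$
\begin{aligned}
\frac1{T_j}\sum_{t\text{ in }Q}1_Z(C,t)\,\psi_j(C,t)
&=\frac1{T_j}\sum_{t\text{ in }Q}u_{j-1}(C,t)\,\psi_j(C,t)\\
&\le\frac1{T_j}\sum_{t\text{ in }Q}\bigl(1+\varepsilon+P\,|u_{j-1}-u_j|(C,t)\bigr).
\end{aligned}
$$
Since $C$ has length $1/N$,
$$|u_{j-1}-u_j|(C,t)\le N\int_0^1|u_{j-1}-u_j|(x,t)\,dx.$$
So (9) is at most
$$\frac1{T_j}\Bigl(1+\varepsilon+\frac{PN}M+PN\,\mathbb E|u_{j-1}-u_j|\Bigr).$$
Sum over the $\delta T_j/M$ agents of class $j$, and then over $j$. By (5) and the bound $PN/\sqrt M=P/T^2\le\delta$,
$$\sum_j\mathbb E[1_Zf_j\psi_j]\le\delta\Bigl(1+\varepsilon+\frac{2PN}{\sqrt M}\Bigr)\le\delta(1+\varepsilon+2\delta).\tag{10}$$

Substituting (8) and (10) into (7) gives
$$\Phi(U^+,T^+)\ge\mathbb E\varphi(u_0)-\delta(1+\varepsilon+2\delta).$$
Now apply (4). ∎

**Proof of the upper bound in Theorem 2.** Put $S_0=P$ and $S_{i+1}=S_i^+$. Let $V$ be the union of the blocks $\mathcal B(S_0),\dots,\mathcal B(S_{b-1})$. The first $i$ blocks have at most $S_i$ agents in total, and $w(V)=b/P$.

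Suppose $V$ sweeps the circle of length 1. Take $H=S_b$ and apply Lemma 8 to each block in turn. The potential starts at $\Phi(\Omega,S_0)=\ln(1+\gamma)>0$ and ends at $\Phi(\emptyset,S_b)=\ln\gamma$. Therefore
$$\frac bP\Bigl(1+\varepsilon+\frac4P\Bigr)\ge\ln P-\ln(1+4/\varepsilon^2).\tag{11}$$

Keep $\varepsilon$ fixed, let $k\to\infty$, and choose
$$b=\Bigl\lfloor\tfrac13\log^*k\Bigr\rfloor,\qquad P=\Bigl\lceil\frac{(1+2\varepsilon)b}{\ln b}\Bigr\rceil.$$
For large $T$ we have $T^+=T^{1+12T^{12}}\le2^{2^T}$. So, for large $k$,
$$\log^*S_b\le2b+\log^*P<\log^*k,$$
and $V$ has at most $k$ agents.

The left side of (11) is $\bigl(\frac{1+\varepsilon}{1+2\varepsilon}+o(1)\bigr)\ln b$, while the right side is $(1-o(1))\ln b$. Thus (11) fails for large $k$, and $L_\circ(V)\le1$. It follows that
$$e(k)\le\frac Pb=\frac{1+2\varepsilon+o(1)}{\ln\log^*k}.$$
Since $\varepsilon$ was arbitrary, this and Proposition 7 prove Theorem 2. ∎

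## 7. The interval: proof of Theorem 3

Put $d=s/(s+1)$. If $v_{\max}/v_{\min}\le s$, then (1) gives $L_I(V)\le d\,w(V)$. Hence $c(s)\le2d$.

For the lower bound, take a positive integer $n$ and put $L=sn^2$. We patrol $[0,L]$ using the speeds 1 and $s$.

**Slow agents.** Let $z(t)$ be the distance from $t$ to $2n\mathbb Z$. For each integer $i$ with $-n\le id\le L$, an agent of speed 1 follows the path
$$t\mapsto id+z(t-id/s),$$
clipped to $[0,L]$.

**Fast agents.** An agent of speed $s$ makes a round trip of $[0,L]$ in time $2n^2$. We use $n$ such agents, so that one leaves position 0 at each time in $2n\mathbb Z$. We use $n$ more, so that one leaves position 0 at each time in $n(1-1/s)+2n\mathbb Z$.

Fix $x\in[0,L]$, and let
$$Y=\{0,n\}\cup\bigl((x-d\mathbb Z)\cap[0,n]\bigr).$$
For each $y\in Y$, the point $x$ is visited at all times congruent modulo $2n$ to
$$x/s+y(1-1/s)\qquad\text{or}\qquad x/s-y(1+1/s).\tag{12}$$
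Indeed, for $y=x-id$ these visits are made by slow agent $i$. For $y=0$ they are made by the first fast group. For $y=n$ the two times differ by $2n$, and the visits are made by the second fast group.

Consecutive elements of $Y$ differ by at most $d$. The times (12) therefore divide the interval
$$[\,x/s-n(1+1/s),\ x/s+n(1-1/s)\,]$$
into gaps of length at most $d(1+1/s)=1$, and they include both endpoints. This interval has length $2n$, so the schedule patrols $[0,L]$.

The team has weight at most $(L+n)/d+1+2ns$, which is $(1+o(1))L/d$ as $n\to\infty$. Hence $c(s)\ge2d$. ∎

In particular, the factor $4/3$ of [5], obtained there with an unbounded speed ratio, is already the supremum at speed ratio 2. It is exceeded at every larger ratio.
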